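# Affine mappings do not determine the fixed point property or its stability constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the fixed point property for nonexpansive mappings (fpp) cannot be tested on affine mappings. We construct a separable dual Banach space that fails the fpp, although every space at Banach–Mazur distance less than $2$ from it has the fpp for affine mappings. The constant $2$ is optimal, since any larger one forces reflexivity. We also show that $c_0$ and $\ell_1$ have equivalent norms, arbitrarily close to the usual ones, with the fpp for affine mappings but without the fpp.

*2020 Mathematics Subject Classification:* 47H10, 46B03, 46B45.

## 1. Introduction

All Banach spaces are real, and $d(X,Y)$ is the Banach–Mazur distance. A nonempty bounded closed convex set $C$ has the *fixed point property* (fpp) if every nonexpansive mapping $T:C\to C$ has a fixed point. It has the *affine fpp* if this holds for every affine nonexpansive mapping. A Banach space has either property when all such subsets have it.

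For individual sets the two properties differ. Weakly compact convex sets always have the affine fpp, while Alspach [1] found one in $L_1$ that fails the fpp. For spaces, the known results point the other way. The usual witnesses for the failure of the fpp in $c_0$, $\ell_1$ and their renormings are affine; see [2, Section 1] for $c_0$. A subspace of $L_1$ either fails the affine fpp or has the fpp [5, 12]. The norms with the fpp found by Lin [11] on $\ell_1$ and by Barroso [2] on $c_0$ exclude affine and non-affine obstructions together. Finally, OpenAI [16] has proved that every reflexive space has the fpp, a statement that is classical for affine mappings. It is therefore natural to ask whether the affine fpp implies the fpp. A positive answer would contain the theorem of [16] and would reduce the fpp to a question about linear contractions. We know of no earlier example separating the two properties.

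The same issue arises for stability. Casini, Miglierina, Piasecki and Popescu [4] computed the stability constant of the weak$^*$ fpp for the preduals of $\ell_1$, continuing work of Lim [10] and Soardi [17]. Their upper estimate is attained by an affine shift of a simplex, and the characterization in [3] also rests on affine mappings. To compare the affine and the general problem in an arbitrary Banach space, put

$$\gamma(X)=\sup\{\gamma\ge1: Y \text{ has the fpp whenever } d(X,Y)<\gamma\},$$

and define $\gamma_a(X)$ in the same way with the affine fpp. Clearly $\gamma(X)\le\gamma_a(X)$.

In Section 3 we prove that $\gamma_a(X)\le2$ for every nonreflexive $X$, and we construct a separable dual space $Z$ such that

$$Z\ \text{fails the fpp}\qquad\text{and}\qquad\gamma_a(Z)=2 .$$

Thus the affine fpp for all spaces within distance $r$ of $X$ forces the fpp for $X$ when $r>2$, and for no $r<2$. In Section 4 we show that the two properties already differ for arbitrarily small perturbations of the usual norms of $c_0$ and $\ell_1$. Both constructions depend on a lemma from Section 2, which glues a sequence of strict contractions into one nonexpansive mapping without fixed points.

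Several ingredients come from earlier work. Proposition 3.1 is a quantitative form of an argument of Fonf, Lin and Wojtaszczyk [6]. The space $Z$ uses variation norms in the manner of James [8] and a coding in the spirit of Maurey and Rosenthal [13]. Odell and Schlumprecht [15] used such a coding to exclude tail projections of small norm, and [7] contains a nonreflexive space on which all contractions are mean ergodic. In Section 4 we use Lin's weights [11] and Barroso's device [2] of testing against a repeated dense family of functionals with rapidly decreasing weights.

## 2. Two lemmas on nonexpansive mappings

In this section $C$ is a nonempty bounded closed convex subset of a Banach space with norm $N$.

In the first lemma, $S_k$ pushes a point beyond level $k$, and $m_k(x)$ measures how much of $x$ lies below that level. In our applications $S_k$ has a fixed point, so it must be switched off when $m_k(x)$ is small. The slack in condition (d) pays for the switch.

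**Lemma 2.1.** *Let $D>0$ and $\eta_k>0$, and let $(\delta_k)$ decrease strictly to $0$ with $\eta_k\log(\delta_{k-1}/\delta_k)\to\infty$. Suppose that mappings $S_k:C\to C$ and convex functions $m_k:C\to[0,\infty)$ satisfy, for all $x,x'\in C$ and $k\geq 1$:*

(a) $m_k(x)\le m_{k+1}(x)$ *and* $\sup_j m_j(x)>0$;

(b) $m_k(S_jx)=0$ *for* $j\ge k$;

(c) $N(S_kx-x)\le D\,(m_k(x)+\delta_k)$;

(d) $N(S_{k+1}x-S_{k+1}x')+\eta_k|m_k(x)-m_k(x')|\le N(x-x')$.

*Then $C$ fails the fpp.*

*Proof.* Put $L_k=\log(\delta_{k-1}/\delta_k)$ and choose $k_0\ge2$ with $\eta_kL_k\ge4D$ for $k\ge k_0$. All sums below run over $k\ge k_0$. Let $\varphi_k(t)$ be $0$ for $t\le\delta_k$, be $L_k^{-1}\log(t/\delta_k)$ on $[\delta_k,\delta_{k-1}]$, and be $1$ for $t\ge\delta_{k-1}$. Define

$$\sigma_k(x)=2^{-k}\varphi_k(m_k(x)),\qquad Tx=x+\sum_k\sigma_k(x)(S_kx-x).$$

Since $\sum_k\sigma_k\le1$, the mapping $T$ takes $C$ into $C$.

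**Step 1.** ($T$ is nonexpansive.) Fix $x,x'\in C$ and put $\bar\sigma_k=\max\{\sigma_k(x),\sigma_k(x')\}$. For a given $k$, let $t\le t'$ be the values of $m_k$ at the two points, and let $u\in\{x,x'\}$ satisfy $m_k(u)=t$. Then

$$\sigma_k(x)(S_kx-x)-\sigma_k(x')(S_kx'-x')=\bar\sigma_k\big[(S_kx-S_kx')-(x-x')\big]+r_k,$$

where $r_k=(\sigma_k(x)-\sigma_k(x'))(S_ku-u)$. For almost every $s\ge t$ we have $(t+\delta_k)\varphi_k'(s)\le2/L_k$. So (c) gives

$$N(r_k)\le2^{-k}D(t+\delta_k)\int_t^{t'}\varphi_k'(s)\,ds\le2^{-k-1}\eta_k(t'-t).$$

If $r_k\ne0$, then $t'>\delta_k$, and (a) yields $\bar\sigma_{k+1}=2^{-k-1}$. Hence in every case

$$N(r_k)\le\bar\sigma_{k+1}\,\eta_k\,|m_k(x)-m_k(x')|.$$

Summing over $k$ and using (d), we get

$$
\begin{aligned}
N(Tx-Tx')\le{}&\Big(1-\sum_k\bar\sigma_k\Big)N(x-x')\\
&+\sum_k\bar\sigma_k\big[N(S_kx-S_kx')+\eta_{k-1}|m_{k-1}(x)-m_{k-1}(x')|\big]\le N(x-x').
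\end{aligned}
$$

**Step 2.** ($T$ has no fixed point.) Let $x\in C$. By (a) there is a least $k\ge k_0$ with $m_k(x)>\delta_k$. Then $Tx$ is a countable convex combination of $x$ and the points $S_jx$, $j\ge k$, and $\sigma_k(x)>0$. The function $m_k$ is convex, and it is continuous by (d). So (b) gives $m_k(Tx)\le(1-\sigma_k(x))m_k(x)<m_k(x)$. ∎

The second lemma contains all that we shall use about affine mappings. A *convex block sequence* of $(x_n)$ is a sequence $y_n\in\operatorname{conv}\{x_i:i\in I_n\}$, where $I_1<I_2<\cdots$ are finite sets. Subsequences are a special case.

**Lemma 2.2.** *Let $S:C\to C$ be affine, nonexpansive and fixed point free. Let $y_0\in C$, and let $(y_n)_{n\ge1}$ be a convex block sequence of the averages $x_n=\frac1n\sum_{i<n}S^iy_0$. Then $(y_n)$ has no convergent subsequence. Moreover, there are numbers $\omega_{j,m}\ge0$, with $\omega_{0,m}=0$ and $\lim_m\omega_{j,m}=0$ for each $j$, such that*

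$$N\Big(y_m-\sum_lc_ly_{n_l}\Big)\le N\Big(y_j-\sum_lc_ly_{n_l}\Big)+\omega_{j,m}+\sum_l|c_l|\,\omega_{m,n_l}\tag{2.1}$$

*for all $j,m\ge0$ and all finite sums with $\sum_lc_l=1$.*

*Proof.* We have $N(Sx_n-x_n)\le\operatorname{diam}(C)/n$. Since $S$ is affine, $Sy_n-y_n\to0$, which proves the first assertion.

Write $y_n=R_ny_0$, where $R_0=I$ and $R_n$ is a convex combination of iterates of $S$. The $R_n$ are commuting affine nonexpansive self-mappings of $C$. Put $\omega_{j,m}=N(R_jy_m-y_m)$. This tends to $0$ as $m\to\infty$, because $N(S^iy-y)\le iN(Sy-y)$.

The vector $y_j-\sum c_ly_{n_l}$ equals $t(u-u')$ for some $t\ge0$ and $u,u'\in C$, and then $R_my_j-\sum c_lR_my_{n_l}=t(R_mu-R_mu')$. Thus the second vector has norm at most that of the first. Since $R_my_j=R_jy_m$, (2.1) follows. ∎

## 3. The affine stability constant of a nonreflexive space

We first bound $\gamma_a$ for all nonreflexive spaces. We then construct a space that attains the bound and fails the fpp.

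**Proposition 3.1.** *If $X$ is not reflexive, then $\gamma_a(X)\le2$.*

*Proof.* Fix $\varepsilon>0$ and $F\in X^{**}$ with $\operatorname{dist}(F,X)>1$. Put $y_0=0$. Given $y_0,\dots,y_k\in X$, let $E_k=\operatorname{span}\{y_0,\dots,y_k,F\}$. Choose $f_k\in B_{X^*}$ vanishing at $y_0,\dots,y_k$, with $F(f_k)=1$. Choose a finite set $\Gamma_k\subset B_{X^*}$ that is $(1+\varepsilon)$-norming for $E_k$ and contains $f_k$ and the earlier sets $\Gamma_i$.

The principle of local reflexivity [9] gives an operator $J_k:E_k\to X$ with $\|J_k\|\le1+\varepsilon$, equal to the identity on $E_k\cap X$, such that $f(J_kF)=F(f)$ for $f\in\Gamma_k$. Put $y_{k+1}=J_kF$. The sequence $(y_i)$ is bounded, and $f_k(y_i)$ is $0$ for $i\le k$ and $1$ for $i>k$. In particular $y_1,y_2,\dots$ are linearly independent.

Define $P_ky_i=y_{\min(i,k)}$ for $k\ge0$. If $v=\sum t_iy_i$ and $k\ge1$, then

$$w=\sum_{i<k}t_iy_i+\Big(\sum_{i\ge k}t_i\Big)F$$

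agrees with $v$ on $\Gamma_{k-1}$, and $P_kv=J_{k-1}w$. Hence $P_k$ extends to $Y=\overline{\operatorname{span}}\{y_i\}$ with norm at most $(1+\varepsilon)^2$.

Put $Q_k=I-P_k$ and $K=1+(1+\varepsilon)^2$. Since $Q_jQ_k=Q_{\max(j,k)}$, every $Q_k$ is nonexpansive for the norm $N(v)=\sup_{k\ge0}\|Q_kv\|$ on $Y$. The formula $\inf_{v\in Y}(N(v)+K\|x-v\|)$ extends $N$ to a norm on $X$ lying between $\|\cdot\|$ and $K\|\cdot\|$.

The mapping $x\mapsto y_k+Q_kx$ sends $y_i$ to $y_{\max(i,k)}$. Therefore

$$Sx=\sum_{k\ge1}2^{-k}(y_k+Q_kx)$$

is an affine $N$-nonexpansive self-mapping of $C=\overline{\operatorname{conv}}\{y_i\}$, and $f_j(Sx)=(1-2^{-j})f_j(x)+2^{-j}$. A fixed point would satisfy $f_j(x)=1$ for all $j$, whereas $f_j\to0$ pointwise on $C$. Thus $\gamma_a(X)\le K$, and we let $\varepsilon\to0$. ∎

We now define the space $Z$. Let $H=L_2(0,1)$, with norm $|\cdot|$, and extend its elements by zero beyond $1$. Put

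$$\delta_j=\exp(-4^j),\qquad M_j=\delta_j^{-2},\qquad|f|_j=\Big(\int_0^1e^{2M_ju}f(u)^2\,du\Big)^{1/2}.$$

Then $|f|\le|f|_j\le e^{M_j}|f|$. The semigroup $(U_tf)(u)=e^{-t}f(u+t)$ vanishes for $t\ge1$ and satisfies

$$|U_tf|\le e^{-t}|f|,\qquad|U_tf|_j\le e^{-t}e^{-M_jt}|f|_j.\tag{3.1}$$

So for small $t$ the operator $U_t$ barely moves a given smooth function, but it almost annihilates the norms $|\cdot|_j$ of large index.

Put $w_0=1$ and $w_j=4^je^{M_j}w_{j-1}$, and choose even integers

$$\nu_j\ge4^jw_j\Big(1+\sum_{i<j}\nu_i\Big).\tag{3.2}$$

Enumerate all pairs of integers $0\le a<b$ as $(a_j,b_j)_{j\ge1}$, in such a way that $b_j\le j$. For a sequence $v=(v_i)_{i\ge1}$ in $H$, set $v_0=0$ and define

$$V_j(v)=\frac1{w_j}\sup\Big\{\sum_{l=1}^{\nu_j}|v_{i_l}-v_{i_{l-1}}|_j:\ 0\le i_0\le\dots\le i_{\nu_j}\Big\},$$

$$p(v)=\sup_j\big(|v_{b_j}-v_{a_j}|+V_j(v)\big),\qquad q(v)=\frac12\Big(\sum_jV_j(v)^2\Big)^{1/2},\qquad\mu_k(v)=\sum_{i\le k}|v_i|,$$

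$$N(v)=\max\{p(v),q(v)\}+\sum_{k\ge1}2^{-k}\mu_k(v).$$

Let $Z=\{v:N(v)<\infty\}$. With $\operatorname{Var}(v)=\sum_{i\ge1}|v_i-v_{i-1}|$, we have

$$V_j(v)\le\frac{4^{-j}}{w_{j-1}}\operatorname{Var}(v),\qquad N(v)\le4\operatorname{Var}(v).\tag{3.3}$$

For $\psi\in H$ and a scalar sequence $\beta$, we write $\psi\otimes\beta=(\beta(i)\psi)_i$.

**Lemma 3.2.** *The space $(Z,N)$ is a separable nonreflexive dual Banach space. Every $v\in Z$ converges in $H$ to a limit $v_\infty$. A bounded sequence in $Z$ is weakly null if its $i$-th coordinates are weakly null for every $i\in\mathbb N\cup\{\infty\}$.*

*Proof.* For the product of the weak topologies of $H$, the norm $N$ is lower semicontinuous, and $|v_i|\le N(v)$. So the unit ball is compact for this topology. By the Dixmier–Ng theorem [14], a normed space whose closed unit ball is compact for a Hausdorff locally convex topology is isometric to a dual Banach space.

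If $v$ is not Cauchy, there are $c>0$ and $i_0<i_1<\cdots$ with $|v_{i_l}-v_{i_{l-1}}|\ge c$. Then $V_j(v)\ge c\nu_j/w_j\ge4^jc$ for all $j$, so $v\notin Z$.

Since $|v_b-v_a|\le w_1V_1(v)$, the norms $N$ and $q$ are equivalent. Each $V_j$ is an equivalent norm on the space $c(H)$ of convergent sequences in $H$. Thus $v\mapsto(v,v,\dots)$ embeds $Z$ isomorphically into the $\ell_2$-sum of the spaces $(c(H),V_j)$. This gives separability and the last assertion.

Finally, let $\psi\ne0$. The bounded sequence $\psi\otimes\mathbf 1_{(n,\infty)}$ tends to $0$ in every finite coordinate and equals $\psi$ at $\infty$. It therefore has no weak cluster point. ∎

**Proposition 3.3.** *The space $Z$ fails the fpp.*

*Proof.* Let $\phi(u)=(1-u)^3$ and $\phi_t=U_t\phi$. The curve $t\mapsto\phi_t$ is of class $C^2$ on $[0,\infty)$ and vanishes for $t\ge1$. Let $K\ge1$ bound its first two derivatives.

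Let $G$ be the set of sequences $(\phi_{t_i})_{i\ge1}$ with $0\le t_1\le t_2\le\cdots$ and $t_i\ge1$ eventually. These have variation at most $2K$, so $C=\overline{\operatorname{conv}}\,G$ is bounded in $Z$.

Let $P_k$ be the projection onto the first $k$ coordinates, $Q_k=I-P_k$, and $\Phi=(\phi,\phi,\dots)$. With $U_t$ acting coordinatewise, define

$$A_k=U_{\delta_k}Q_k,\qquad S_kx=P_k\Phi+A_kx,\qquad m_k(x)=\mu_k(x-\Phi),\qquad\eta_k=2^{-k}.$$

We verify the hypotheses of Lemma 2.1. Note that $\eta_k\log(\delta_{k-1}/\delta_k)=3\cdot2^{k-2}\to\infty$.

**Step 1.** (Condition (d).) Replacing by $0$ every index $i_l\le k$ in the definition of $V_j$ shows that $V_j(Q_kv)\le V_j(v)$. By (3.1), $V_j(A_kv)\le V_j(v)$, and so $q(A_kv)\le q(v)$.

Consider the $j$-th term of $p(A_kv)$. If $b_j\le k$, its first summand vanishes and the term is at most $V_j(v)\le p(v)$. If $b_j>k$, then $j>k$ and $e^{-M_j\delta_k}\le e^{-1/\delta_k}\le\delta_k$. Every increment of $Q_kv$ is zero or an increment of $v$, so it has norm at most $p(v)$. By (3.1), the term is then at most $e^{-\delta_k}(1+\delta_k)p(v)\le p(v)$.

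Finally, $\mu_i(A_kv)=0$ for $i\le k$, and $\mu_i(A_kv)\le\mu_i(v)$ for $i>k$. Therefore

$$N(A_kv)\le N(v)-\sum_{i\le k}2^{-i}\mu_i(v).$$

Since $|m_k(x)-m_k(x')|\le\mu_k(x-x')$, condition (d) follows.

**Step 2.** (The other conditions.) Each $S_k$ is affine and continuous and maps $G$ into $G$, so it maps $C$ into $C$. Condition (b) is clear. Condition (a) holds because $x_\infty=0$ for $x\in C$.

For (c), write

$$S_kx-x=P_k(\Phi-x)+(A_k-Q_k)x.$$

The first summand has variation at most $2m_k(x)$. The curve $t\mapsto\phi_{t+\delta_k}-\phi_t$ is $K\delta_k$-Lipschitz and vanishes for $t\ge1$. So for $x\in G$ the second summand has variation at most $2K\delta_k$, and hence norm at most $8K\delta_k$. This norm estimate extends to $C$ by convexity and continuity. By (3.3), condition (c) holds with $D=8K$. ∎

The next proposition explains the role of $p$. When a jump is moved into the interval $[a_r,b_r]$, the norm doubles in the presence of a distant vector that is seen only by $V_r$. The mapping above escapes this by damping such vectors with $U_t$. A fixed point free affine mapping cannot do so, by Lemma 2.2.

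**Proposition 3.4.** *If $N'$ is a norm on $Z$ with $N\le N'\le dN$ and $d<2$, then $(Z,N')$ has the affine fpp.*

*Proof.* Suppose that $S$ is an affine, $N'$-nonexpansive, fixed point free self-mapping of a bounded closed convex set. Let $(x_n)$ be the averages from Lemma 2.2.

**Step 1.** (Choice of a block sequence.) Take a subsequence $(x_{k_n})$ that converges weakly in each finite coordinate, to some $\xi\in Z$, and such that $(x_{k_n})_\infty$ converges weakly to some $\psi'\in H$. Put $\psi=\psi'-\xi_\infty$. By Lemma 3.2, the sequence $x_{k_n}-\xi-\psi\otimes\mathbf 1_{(n,\infty)}$ is weakly null.

Mazur's theorem gives a convex block sequence $(y_n)$ of $(x_n)$ such that

$$\theta_n:=N'(y_n-\xi-\psi\otimes\beta_n)\to0.$$

Here $\beta_n$ is a nondecreasing scalar sequence, equal to $0$ on $[0,s_n]$ and to $1$ on $[t_n,\infty)$, where $1\le s_n<t_n\le s_{n+1}$. Since $(y_n)$ does not converge, $\psi\ne0$. After rescaling the set, we may assume $|\psi|=1$.

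**Step 2.** (Test vectors.) Fix $1\le j<m$, and let $r$ be the index with $(a_r,b_r)=(s_m,t_m)$. Then $r\ge t_m>s_j$ and $r\ge 3$. Put $\alpha=w_r/(\nu_r|\psi|_r)$, so that $\alpha\le w_r/\nu_r$. For $n>m$ define

$$h_j=\psi\otimes(\beta_j-\beta_n),\qquad h_m=\psi\otimes(\beta_m-\beta_n),\qquad z=\alpha\psi\otimes\sum_{l=1}^{\nu_r}(-1)^l\beta_{n+l}.$$

The sequence $z$ vanishes up to $s_{n+1}$, and then makes $\nu_r$ monotone passages between $0$ and $-\alpha\psi$. Hence $V_r(z)=1$ and $\operatorname{Var}(z)\le w_r$. For $i>r$, (3.3) gives $V_i(z)\le4^{-i}$. For $i<r$ we have $V_i(z)\le\nu_i\alpha$. By (3.2),

$$\alpha+\sum_{i\ne r}V_i(z)\le2\cdot4^{-r}.\tag{3.4}$$

The increment of $h_m+z$ from $a_r$ to $b_r$ is $\psi$. Also $h_m$ vanishes from $s_{n+1}$ on, so $V_r(h_m+z)\ge1$. Therefore

$$N(h_m+z)\ge2.\tag{3.5}$$

Now let $v=h_j+z$. Since $\operatorname{Var}(h_j)=2$, we have $V_i(h_j)\le2\cdot4^{-i}$. Together with (3.4), this gives $q(v)\le\frac12\big(\frac23+1+2\cdot4^{-r}\big)\le1$. For the $i$-th term of $p(v)$ there are three cases.

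- If $i\le s_j$, then $b_i\le s_j$ and the increment is zero. The term is at most $2\cdot4^{-i}+2\cdot4^{-r}\le1$.
- If $i=r$, the increment is zero because $v$ is constant on $[s_m,t_m]$. The term is at most $1+2\cdot4^{-r}$.
- If $i>s_j$ and $i\ne r$, the increment has norm at most $1+\alpha$. By (3.4), the term is at most $1+2\cdot4^{-i}+2\cdot4^{-r}$.

Moreover, $\mu_k(v)=0$ for $k\le s_j$, and $\mu_k(v)\le k$ for all $k$. Thus

$$N(h_j+z)\le1+\rho_j,\qquad\text{where}\quad\rho_j=4^{1-s_j}+\sum_{k>s_j}k2^{-k}\to0.\tag{3.6}$$

**Step 3.** (Conclusion.) For $i\in\{j,m\}$, the vector

$$y_i-y_n+\alpha\sum_{l=1}^{\nu_r}(-1)^ly_{n+l}$$

is within $N'$-distance $\theta_i+o(1)$ of $h_i+z$ as $n\to\infty$. Indeed, $\xi$ cancels because $\nu_r$ is even, and $\alpha,\nu_r$ do not depend on $n$. Apply (2.1) with the norm $N'$ and let $n\to\infty$. By (3.5) and (3.6),

$$2\le d(1+\rho_j)+\theta_j+\theta_m+\omega_{j,m}.$$

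Letting $m\to\infty$ and then $j\to\infty$ gives $d\ge2$, a contradiction. ∎

These propositions yield our main result. Its part (ii) is the only place where we use the theorem of [16] that every real reflexive Banach space has the fpp.

**Theorem 3.5.**

(i) *The separable dual space $Z$ fails the fpp, while every Banach space $Y$ with $d(Z,Y)<2$ has the affine fpp. Thus $\gamma(Z)=1$ and $\gamma_a(Z)=2$.*

(ii) *If $\gamma_a(X)>2$, then $X$ is reflexive, and $\gamma(X)=\gamma_a(X)=\infty$.*

## 4. Small perturbations of the classical norms: the cases of $c_0$ and $\ell_1$

In this section $X$ is $c_0$ or $\ell_1$, with its usual norm $\|\cdot\|$ and basis $(e_i)_{i\ge1}$, and $0<\varepsilon<1$. In each case we fix a set $C$, points $d_k\in C$, projections $Q_k$ and an auxiliary norm $\|\cdot\|_0$.

For $X=c_0$, let

$$C=\{x\in c_0:0\le x_i\le1\},\quad d_k=e_1+\dots+e_k,\quad Q_kv=\sum_{i>k}v_ie_i,\quad\|v\|_0=\|v\|.$$

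For $X=\ell_1$, write $\pi(v)=\sum_iv_i$ and let

$$C=\{x\ge0:\pi(x)=1\},\quad d_k=e_{k+1},\quad Q_kv=\Big(\sum_{i\le k+1}v_i\Big)e_{k+1}+\sum_{i>k+1}v_ie_i.$$

Choose $1=\lambda_0<\lambda_1<\cdots$ with limit $\lambda=1+\varepsilon/4$, put $\kappa=1+\varepsilon/2$, and define

$$L(v)=\sup_{k\ge0}\lambda_k\|Q_kv\|,\qquad M(v)=\sup_{k\ge0}\Big(\Big|\sum_{i\le k}v_i\Big|+\Big|\sum_{i>k}v_i\Big|\Big),\qquad\|v\|_0=\max\{L(v),\kappa M(v)\}.$$

Here $Q_0=I$ and $Q_jQ_k=Q_{\max(j,k)}$, so $L(Q_kv)\le L(v)$. Also $M(Q_kv)\le M(v)$.

Let $\mu_k(v)=\|\sum_{i\le k}v_ie_i\|$. In both cases the first $k$ coordinates of $Q_kv$ vanish, and

$$\|v\|\le\|v\|_0\le(1+\varepsilon/2)\|v\|,\qquad\|Q_kv\|_0\le\|v\|_0,\qquad\|v-Q_kv\|\le2\mu_k(v).$$

Let $\mathcal G$ be the set of finitely supported rational sequences $g$ with $\sum|g(i)|\le1$, viewed as functionals. Choose $g_k\in\mathcal G$, supported in $\{1,\dots,k\}$, so that every element of $\mathcal G$ occurs infinitely often. Starting from $\delta_0=\varepsilon/4$, define

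$$\varepsilon_k=\frac{\delta_{k-1}}8,\qquad\eta_k=\frac{\varepsilon_k}{2k},\qquad\delta_k=\delta_{k-1}e^{-k/\eta_k}.$$

Then, starting from $\tau_0=1$, define

$$\tau_k=\min\Big\{\frac{\delta_{k+1}}2,\ \frac{\varepsilon_k\tau_{k-1}}{k^2}\Big\},\qquad s_k=\frac k{\tau_{k-1}}.$$

The new norm is

$$N(v)=\|v\|_0+\sum_{k\ge1}\max\{q_k(v),\tau_k\|v\|_0\},\qquad\text{where}\quad q_k(v)=\varepsilon_k\Big(|g_k(v)|+\frac{\mu_k(v)}k\Big).$$

The $k$-th maximum is at most $2\varepsilon_k\|v\|_0$, and $\sum_{k>j}2\varepsilon_k\le\delta_j/2$. In particular $\|v\|\le N(v)\le(1+\varepsilon)\|v\|$.

**Proposition 4.1.** *The set $C$ fails the fpp for $N$.*

*Proof.* Let $j\ge2$. Since $q_k(Q_jv)=0$ for $k\le j$,

$$N(Q_jv)\le\Big(1+\sum_{k\le j}\tau_k+\frac{\delta_j}2\Big)\|v\|_0.$$

On the other hand,

$$N(v)\ge\Big(1+\sum_{k\le j}\tau_k-\tau_{j-1}\Big)\|v\|_0+q_{j-1}(v).$$

As $\tau_{j-1}\le\delta_j/2$ and $q_{j-1}\ge2\eta_{j-1}\mu_{j-1}$, we obtain

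$$N(Q_jv)+2\eta_{j-1}\mu_{j-1}(v)\le(1+\delta_j)N(v).\tag{4.1}$$

Define

$$S_kx=d_k+(1+\delta_k)^{-1}Q_k(x-d_k),\qquad m_k(x)=\mu_k(x-d_k).$$

Then $S_k(C)\subset C$. The value $m_k(x)$ is $\max_{i\le k}(1-x_i)$ in $c_0$ and $\sum_{i\le k}x_i$ in $\ell_1$. So conditions (a) and (b) of Lemma 2.1 hold. Condition (c) follows from $\|S_kx-x\|\le2m_k(x)+2\delta_k$, and (d) follows from (4.1). Finally, $\eta_k\log(\delta_{k-1}/\delta_k)=k$, so the lemma applies. ∎

To treat affine mappings we rewrite the norm. Put $\Theta=1+\sum_{k\geq 1}\tau_k$ and

$$E(h,\rho)=\sum_{k\ge1}(q_k(h)-\tau_k\rho)^+,\qquad\text{so that}\qquad N(v)=\Theta\|v\|_0+E(v,\|v\|_0).$$

When $X=c_0$ we allow $h\in\ell_\infty$. The function $E$ is nonincreasing in $\rho$. By dominated convergence, $E(h,\rho)\to0$ as $\rho\to\infty$, and $E(v_n,\rho_n)\to E(h,\rho)$ whenever $(v_n)$ is bounded, $v_n\to h$ coordinatewise and $\rho_n\to\rho$.

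**Lemma 4.2.** *If $s_k/2\le\rho_k\le2s_k$ for large $k$, then $E(h,\rho_k)/\varepsilon_k-|g_k(h)|\to0$ for every $h$.*

*Proof.* For $i<k$ we have $\tau_i\rho_k\ge k/2$ and $q_i(h)\le\|h\|$, so these terms vanish when $k$ is large. The $k$-th term is $\varepsilon_k(|g_k(h)|+O(1/k))$, because $\tau_k\rho_k\le2\varepsilon_k/k$. The remaining terms add up to at most $\delta_k\|h\|/2=o(\varepsilon_k)$. ∎

**Proposition 4.3.** *The space $(X,N)$ has the affine fpp.*

*Proof.* Suppose not. Let $y_0$ and $(y_n)$ be as in Lemma 2.2, with $(y_n)$ a subsequence of the averages that converges coordinatewise to some $\xi$. Thus $\xi\in\ell_\infty$ if $X=c_0$, and $\xi\in\ell_1$ if $X=\ell_1$. Put $h_n=y_n-\xi$ for $n\ge0$. After passing to a further subsequence, we shall prove that

$$|g(h_m)|\le|g(h_0)|\qquad(g\in\mathcal G,\ m\ge1).\tag{4.2}$$

By homogeneity and density, (4.2) then holds for every finitely supported $g$. So each $h_m$ is a multiple of $h_0$. The bounded sequence $(y_m)$ therefore lies on a line and has a convergent subsequence, contrary to Lemma 2.2.

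**Case 1: $X=c_0$.** We may assume that $\inf_a\|y_a-y_{a+1}\|>0$. The vectors $z_a=(y_a-y_{a+1})/\|y_a-y_{a+1}\|$ are normalized and coordinatewise null. Hence, for $s\ge\sup_{i,n}\|y_i-y_n\|$,

$$\lim_a\|y_i-y_n+sz_a\|=s.$$

Apply (2.1), with $j=0$, to the vectors $y_m-y_n+sz_a$ and $y_0-y_n+sz_a$. Letting $a\to\infty$ and then $n\to\infty$, we get $E(h_m,s)\le E(h_0,s)$. Now take $s=s_k$ along the indices $k$ with $g_k=g$. Lemma 4.2 gives (4.2).

**Case 2: $X=\ell_1$.** After rescaling and passing to a subsequence, we may assume that $\|h_n-u_n\|\to0$ and $\pi(u_n)\to\theta\in[-1,1]$. Here the $u_n$ are norm-one vectors with finite successive supports. In (2.1) we may replace all the $y_i$ by $h_i$, and then replace $h_{n_l}$ by $u_{n_l}$ in the limit.

*Step 1. We show that $|\theta|=1$.* For $s>0$ let

$$v_{i,n}=h_i-u_n+\frac s{16}\sum_{l=1}^{16}(-1)^lu_{n+l}.$$

By (2.1), $\liminf_nN(v_{m,n})\le\limsup_nN(v_{j,n})+\omega_{j,m}$. For each fixed $k$,

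$$\lim_n\|Q_kv_{i,n}\|=\|Q_kh_i\|+1+s.$$

Thus $\liminf_nN(v_{m,n})\ge\Theta\lambda_k(\|Q_kh_m\|+1+s)$. Letting $m\to\infty$, so that $\|Q_kh_m\|\to1$, and then $k\to\infty$, we obtain

$$\Theta\lambda(2+s)\le\limsup_nN(v_{j,n}).$$

Now fix $j$ and $K$. Since $\|Q_kv\|$ is nonincreasing in $k$, we have $L(v)\le\max\{\lambda_K\|v\|,\lambda\|Q_Kv\|\}$. The alternating signs give $\limsup_nM(v_{j,n})\le\|h_j\|+1+s/4$. As $\lambda_K<\lambda$ and $\kappa\le3/2$, it follows that for large $s$

$$s\le\liminf_n\|v_{j,n}\|_0\le\limsup_n\|v_{j,n}\|_0\le\lambda(\|Q_Kh_j\|+1+s).$$

Consequently,

$$\Theta\lambda(2+s)\le\Theta\lambda(\|Q_Kh_j\|+1+s)+E(h_j,s).$$

Letting $s\to\infty$ gives $\|Q_Kh_j\|\ge1$. Letting $K\to\infty$ gives $|\pi(h_j)|\ge1$. Since $\pi(h_j)\to\theta$, we conclude that $|\theta|=1$.

*Step 2. Proof of (4.2).* For $i\in\{0,m\}$ let

$$v^\pm_{i,n}=h_i-u_n\pm\frac s2(u_{n+1}-u_{n+2}),\qquad\pi_i=\pi(h_i)-\theta.$$

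Then $\pi(v_{i,n}^\pm)\to\pi_i$. Since $|\theta|=1$, the partial sums of the coordinates of $\theta(u_{n+1}-u_{n+2})$ lie within $o(1)$ of $[0,1]$, and their maximum tends to $1$. We use the identity

$$M(v)=\sup_k\max\Big\{|\pi(v)|,\ \Big|2\sum_{l\le k}v_l-\pi(v)\Big|\Big\}.$$

For the vectors $v^\pm_{i,n}$, cuts $k$ before the support of $u_{n+1}$ give values bounded independently of $s$. The later cuts give $|\pi_i\pm s\theta t|+o(1)$ with $t\in[0,1]$, and the value $t=1$ is attained in the limit. Hence $M(v^\pm_{i,n})\to s\pm\theta\pi_i$ for large $s$.

Also $L(v^\pm_{i,n})\le\lambda(\|h_i\|+1+s)$, and $\lambda<\kappa$. So for large $s$,

$$\lim_n\|v^\pm_{i,n}\|_0=\rho_i^\pm:=\kappa(s\pm\theta\pi_i).$$

Apply (2.1) with $j=0$ for both signs and add the two inequalities. The sum $\rho_i^++\rho_i^-=2\kappa s$ does not depend on $i$, so

$$E(h_m,\rho_m^+)+E(h_m,\rho_m^-)\le E(h_0,\rho_0^+)+E(h_0,\rho_0^-).$$

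Taking $s=s_k$ along the indices $k$ with $g_k=g$, Lemma 4.2 gives (4.2). ∎

Propositions 4.1 and 4.3 together give the main result of this section.

**Theorem 4.4.** *Let $X$ be $c_0$ or $\ell_1$. For every $\varepsilon>0$ there is a norm $N$ on $X$ with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$ such that $(X,N)$ has the affine fpp and fails the fpp.*

We close with a consequence in the setting of Soardi [17], where a weak$^*$ topology on $\ell_1$ is fixed and the norm varies among all equivalent norms. For the standard duality between $c$ and $\ell_1$, the simplex $C$ above is $\sigma(\ell_1,c)$-compact. For $\sigma(\ell_1,c_0)$, Soardi proved that compact convex sets have the fpp under every norm of distortion less than $2$. Just beyond this threshold, the fpp can fail with no affine obstruction anywhere in the space.

**Corollary 4.5.** *For every $\varepsilon>0$ there is a norm $N'$ on $\ell_1$ with $\|\cdot\|\le N'\le(2+\varepsilon)\|\cdot\|$ such that $(\ell_1,N')$ has the affine fpp, while the $\sigma(\ell_1,c_0)$-compact convex set $K=\{t\ge0:\pi(t)\le1\}$ fails the fpp.*

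*Proof.* Let $Jt=(-\pi(t),t_1,t_2,\dots)$, so that $\|t\|\le\|Jt\|\le2\|t\|$. Put $N'=N\circ J$, where $N$ is the norm above with parameter $\min\{\varepsilon/2,1/2\}$. The affine fpp passes to closed subspaces, and $e_1+J(K)=C$. ∎

We do not claim that these norms on $\ell_1$ are dual norms for the indicated topologies. We leave open whether a dual space, with its dual norm, can fail the weak$^*$ fpp while every weak$^*$ compact convex subset has the affine fpp.

## References

[1] D. E. Alspach, *A fixed point free nonexpansive map*, Proc. Amer. Math. Soc. 82 (1981), 423–424.

[2] C. S. Barroso, *A renorming of $c_0$ with the fixed point property*, arXiv:2612.25339.

[3] E. Casini, E. Miglierina, Ł. Piasecki, *Separable Lindenstrauss spaces whose duals lack the weak$^*$ fixed point property for nonexpansive mappings*, arXiv:1503.08875.

[4] E. Casini, E. Miglierina, Ł. Piasecki, R. Popescu, *Stability constants of the weak$^*$ fixed point property for the space $\ell_1$*, arXiv:1611.02133.

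[5] P. N. Dowling, C. J. Lennard, *Every nonreflexive subspace of $L_1[0,1]$ fails the fixed point property*, Proc. Amer. Math. Soc. 125 (1997), 443–446.

[6] V. P. Fonf, M. Lin, P. Wojtaszczyk, *Ergodic characterizations of reflexivity of Banach spaces*, J. Funct. Anal. 187 (2001), 146–162.

[7] V. P. Fonf, M. Lin, P. Wojtaszczyk, *A non-reflexive Banach space with all contractions mean ergodic*, Israel J. Math. 179 (2010), 479–491.

[8] R. C. James, *Bases and reflexivity of Banach spaces*, Ann. of Math. 52 (1950), 518–527.

[9] W. B. Johnson, H. P. Rosenthal, M. Zippin, *On bases, finite dimensional decompositions and weaker structures in Banach spaces*, Israel J. Math. 9 (1971), 488–506.

[10] T.-C. Lim, *Asymptotic centers and nonexpansive mappings in conjugate Banach spaces*, Pacific J. Math. 90 (1980), 135–143.

[11] P.-K. Lin, *There is an equivalent norm on $\ell_1$ that has the fixed point property*, Nonlinear Anal. 68 (2008), 2303–2308.

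[12] B. Maurey, *Points fixes des contractions de certains faiblement compacts de $L^1$*, Séminaire d'Analyse Fonctionnelle 1980–1981, Exposé VIII, École Polytechnique.

[13] B. Maurey, H. P. Rosenthal, *Normalized weakly null sequence with no unconditional subsequence*, Studia Math. 61 (1977), 77–98.

[14] K.-F. Ng, *On a theorem of Dixmier*, Math. Scand. 29 (1971), 279–280.

[15] E. Odell, Th. Schlumprecht, *A Banach space block finitely universal for monotone bases*, Trans. Amer. Math. Soc. 352 (2000), 1859–1888.

[16] OpenAI, *Fixed points of nonexpansive maps in reflexive Banach spaces*, preprint, September 2026, github.com/openai/math.

[17] P. M. Soardi, *Schauder bases and fixed points of nonexpansive mappings*, Pacific J. Math. 101 (1982), 193–198.
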